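\documentclass[aps,prd,a4paper,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{On the Sign of the Thermodynamic Curvature of Hot QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the full Riemann tensor of the thermodynamic geometry of a quark-gluon plasma with $N_f$ independent chemical potentials, at finite density. If the pressure is additive in the flavors, the curvature operator reduces to an explicit combination of squares. For free massless quarks and three colors, we prove that all sectional curvatures are negative in all states if and only if $N_f\le3$. For the two-loop pressure this property holds exactly up to $\alpha_s=17\pi/70$ with two flavors and $\alpha_s=3\pi/22$ with three. The scalar curvature is found in closed form and obeys $3N_f(3N_f-2)/64\le-c_VR\le3N_f(3N_f+1)/4$ at all chemical potentials, for every $N_f\ge2$ and $\alpha_s\le7\pi/30$. For free quarks of arbitrary masses the geometry is regular everywhere. For $|\mu_i|\le T$ we find the optimal bound on $m/T$ that guarantees negative sectional curvature for all numbers of colors and flavors.
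\end{abstract}
\maketitle

\section{Introduction}

Riemannian geometry has long been used to describe the equilibrium states of fluids and black holes, and more recently those of strongly interacting matter. Hot QCD has one chemical potential for each flavor, so its space of states has dimension $N_f+1$ and its curvature is not captured by one number. We ask where this geometry is regular, what sign its curvature has in each direction, and how the answers depend on the number of flavors, the coupling and the quark masses.

The subject began with Weinhold's inner product \cite{wein} and Ruppeiner's fluctuation metric \cite{rup}. Janyszek and Mruga{\l}a found that ideal Bose and Fermi gases have scalar curvatures of opposite sign \cite{JM}. Ruppeiner and Davis treated classical ideal mixtures \cite{RD}. For a relativistic gas of one massive species in three space dimensions, the sign has been examined numerically \cite{rel}. We give the sphere positive curvature, so that the Fermi gas is negatively curved. References \cite{rup,CIL,GMP} use the opposite sign.

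Bellucci, Chandra and Tiwari brought these ideas to hot QCD \cite{BCT}. They took a quartic free energy for two or three massless flavors, evaluated it on the transition surface $T=T_C(\mu_1,\mu_2)$, and studied its Hessian at small chemical potentials. They reported a geometry without singularities and related it to the quark number susceptibilities $\chi_{ij}=\partial^2P/\partial\mu_i\partial\mu_j$. As we explain in Section III, that Hessian degenerates within its stated range. We therefore use the fluctuation metric, as later authors have done. Its flavor block is exactly $T\chi_{ij}$.

Most later work concerns the plane of the temperature and one chemical potential. Castorina, Imbrosciano and Lanteri used lattice data and proposed $R=0$ as a criterion for the crossover \cite{CIL}. Chiral models and hadron gases have been studied in the same plane \cite{models}. The work closest to ours is that of Grace, Mowbray and Plumberg \cite{GMP}, who evaluate the scalar curvature with three conserved charges. For free massless quarks they give it in closed form in the $(T,\mu_B)$ plane, and they show that $s|R|=N_f(3N_f+1)/4$ at $\mu=0$, where $s$ is the entropy density. They describe the expression at general chemical potentials as very complicated, and leave open how their rescaling should be extended to finite density.

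Our purpose is to treat the whole Riemann tensor at finite density. We write $n=N_f\ge2$ and $N=N_c$, and denote by $c_V$ the heat capacity per volume at fixed densities. The results are the following.
\begin{enumerate}
\item For any pressure that is additive in the flavors, the curvature operator has the normal form (\ref{normal}). Its signature is decided by $n$ scalar inequalities.
\item For the massless quartic pressure, which includes the two-loop correction, we find necessary and sufficient conditions for global regularity and for globally negative sectional curvature. With three colors, the latter holds at weak coupling for two and three flavors, and fails for four or more.
\item The scalar curvature has the closed form (\ref{closed}). The product $c_VR$ obeys two-sided bounds at every density, and the value found in \cite{GMP} is its strict global extremum.
\item For free quarks of any masses the geometry is regular. If $|\mu_i|\le T$, the number of non-negative eigenvalues of the curvature operator is at most the number of flavors with $m_i\ge z_*T$. The constant $z_*>2.56$ is the root of an explicit equation and is optimal.
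\end{enumerate}
To our knowledge, the sign of the sectional curvatures of this multi-flavor geometry has not been determined before.

Section II derives the normal form, and Section III introduces the two free energies to which we apply it. Sections IV and V treat massless and massive quarks. Section VI discusses the susceptibilities, the cases of two and three flavors, and the limits of the analysis.

\section{Thermodynamic Geometry}

Let $P(T,\mu_1,\dots,\mu_n)$ be the pressure. We use the coordinates $\theta=-1/T$ and $\nu_i=\mu_i/T$, and write $\partial_i=\partial/\partial\nu_i$. The potential $\psi=P/T$ defines the metric and a symmetric cubic tensor,
\begin{equation}
g_{ab}=\partial_a\partial_b\psi,\qquad C_{abc}=\partial_a\partial_b\partial_c\psi ,
\end{equation}
where $a,b,c$ run over all $n+1$ coordinates. The Riemann tensor of a Hessian metric is given by the standard formula \cite{totaro}
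\begin{equation}\label{riem}
R_{abcd}=\tfrac14\,g^{pq}\,(C_{adp}C_{bcq}-C_{acp}C_{bdq}).
\end{equation}
We regard it as a quadratic form $Q$ on bivectors, the form of the curvature operator. Thus $Q(X\wedge Y)=R_{abcd}X^aY^bX^cY^d$ is the sectional curvature of the plane of $X$ and $Y$, multiplied by the squared area they span. A symmetric bilinear form $A$ also induces a form $\Lambda^2A$ on bivectors, with $\Lambda^2A(X\wedge Y)=A(X,X)A(Y,Y)-A(X,Y)^2$. Writing $C_X=C(X,\cdot,\cdot)$, Eq.~(\ref{riem}) becomes
\begin{equation}\label{gauss}
-4Q=\sum_X\frac{\Lambda^2C_X}{g(X,X)},
\end{equation}
where $X$ runs over any orthogonal basis.

We call the pressure \emph{additive} if $\psi=\psi_0(\theta)+\sum_i\psi_i(\theta,\nu_i)$. Fix a state at which $\kappa_i=\partial_i^2\psi=T\chi_{ii}$ is positive for every $i$, and put
\begin{equation}
\bar y_i=\frac{\partial_\theta\partial_i\psi}{T\kappa_i},\qquad
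u=\frac1T\,\partial_\theta-\sum_i\bar y_i\,\partial_i .
\end{equation}
The vector $u$ is $T\partial_T$ at fixed densities. The basis $u,\partial_1,\dots,\partial_n$ is orthogonal and $g(u,u)=c_V$. Hence
\begin{equation}
\det g=T^2c_V\prod_i\kappa_i ,
\end{equation}
and the metric is Riemannian precisely when $c_V>0$. We assume this for the rest of the section.

Components of $C$ that involve two different flavors vanish. Apart from $C(u,u,u)$, those that remain are
\begin{equation}
C(\partial_i,\partial_i,\partial_i)=\kappa_iM_{0,i},\qquad
C(u,\partial_i,\partial_i)=\kappa_ir_i,\qquad
C(u,u,\partial_i)=\kappa_iM_{2,i}.
\end{equation}
Here $r_i=\partial\ln(T\chi_{ii})/\partial\ln T$ at fixed densities. We suppose that $r_i>0$, which will be verified in both applications, and define
\begin{equation}\label{defs}
\sigma_i=r_i-\frac{M_{0,i}M_{2,i}}{r_i},\qquad
q_i=\frac{\kappa_iM_{2,i}^2}{c_Vr_i}\ge0,\qquad
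\Omega=\frac{C(u,u,u)}{c_V}-\sum_iq_i,\qquad
v=u-\sum_i\frac{M_{2,i}}{r_i}\,\partial_i .
\end{equation}

Every bivector can be written uniquely as $Z=\sum_iZ_i\,v\wedge\partial_i+\sum_{i<j}Z_{ij}\,\partial_i\wedge\partial_j$. The form $C_u$ is diagonal in the basis $v,\partial_1,\dots,\partial_n$, with entries $c_V\Omega$ and $\kappa_ir_i$. Therefore
\[
\Lambda^2C_u(Z)=c_V\Omega\sum_i\kappa_ir_iZ_i^2+\sum_{i<j}\kappa_i\kappa_jr_ir_jZ_{ij}^2 .
\]
In the basis $u,\partial_1,\dots,\partial_n$, the form $C_{\partial_i}$ vanishes outside the $(u,\partial_i)$ block, whose determinant is $-\kappa_i^2r_i\sigma_i$. The coefficient of $u\wedge\partial_i$ in $Z$ is $Z_i$, so $\Lambda^2C_{\partial_i}(Z)=-\kappa_i^2r_i\sigma_iZ_i^2$. Substitution in Eq.~(\ref{gauss}) gives the normal form
\begin{equation}\label{normal}
-4Q(Z)=\sum_i\kappa_ir_i\,(\Omega-\sigma_i)\,Z_i^2+\frac1{c_V}\sum_{i<j}\kappa_i\kappa_jr_ir_j\,Z_{ij}^2 .
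\end{equation}

Sylvester's law of inertia now applies. Moreover, each basis bivector represents a plane, so the sign of each coefficient is the sign of a sectional curvature. We obtain the following criterion.

\emph{The number of positive eigenvalues of the curvature operator equals the number of flavors with $\sigma_i>\Omega$, and its nullity equals the number with $\sigma_i=\Omega$. All sectional curvatures are negative if and only if $\Omega>\max_i\sigma_i$, and the curvature operator is then negative definite.}

The scalar curvature is twice the sum of the sectional curvatures over the planes of an orthogonal basis. Since $u\wedge\partial_i=v\wedge\partial_i+\sum_{j\ne i}(M_{2,j}/r_j)\,\partial_j\wedge\partial_i$, Eq.~(\ref{normal}) yields
\begin{equation}\label{scalar}
-2c_VR=\sum_ir_i\Big(\Omega-\sigma_i+\sum_{j\ne i}q_j\Big)+\sum_{i<j}r_ir_j .
\end{equation}
If $\Omega\ge2$, we may drop the $q_j$ and group the remaining terms in pairs. This gives
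\begin{equation}\label{pairs}
-2c_VR\ge\frac1{n-1}\sum_{i<j}\big[L_{ij}+(n-2)r_ir_j\big],\qquad
L_{ij}=r_i(2-\sigma_i)+r_j(2-\sigma_j)+r_ir_j .
\end{equation}

\section{The Free Energy of the Plasma}

The free energy density is $-P$. We consider two additive equations of state.

Case (A) has the quartic form used in \cite{BCT}, with any number of flavors:
\begin{equation}\label{quartic}
P=aT^4+\sum_{i=1}^n\big(b_iT^2\mu_i^2+c_i\mu_i^4\big),\qquad b_i,c_i>0 .
\end{equation}
We set $B_i=b_i^2/c_i$ and $B=\sum_iB_i$. For free massless quarks and gluons this form is exact at all chemical potentials, with
\begin{equation}\label{free}
a=\pi^2\Big(\frac{N^2-1}{45}+\frac{7Nn}{180}\Big),\qquad b_i=\frac N6,\qquad c_i=\frac N{12\pi^2},\qquad B_i=\frac{N\pi^2}3 .
\end{equation}
The two-loop pressure \cite{kapusta} has the same form. For $N=3$ and $a_s=\alpha_s/\pi$ its coefficients are
\begin{equation}\label{twoloop}
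a=\pi^2\Big(\frac{32+21n}{180}-\frac{12+5n}{18}\,a_s\Big),\qquad
b_i=\frac{1-2a_s}2,\qquad c_i=\frac{1-2a_s}{4\pi^2},\qquad B_i=\pi^2(1-2a_s).
\end{equation}
The running of the coupling enters at higher order, so we hold $a_s\in[0,\frac12)$ fixed.

Case (B) consists of free gluons and free quarks with constant masses $m_i\ge0$:
\begin{equation}\label{massive}
\psi_0=\frac{\pi^2(N^2-1)}{45}\,T^3,\qquad
\psi_i=\frac N{\pi^2}\sum_\pm\int_0^\infty k^2\,dk\,\ln\Big(1+e^{\theta\sqrt{k^2+m_i^2}\,\pm\,\nu_i}\Big).
\end{equation}
No expansion in $m_i/T$ or $\mu_i/T$ is made.

We now relate $g$ to the tensor of Ref.~\cite{BCT}. In the coordinates $(T,\mu)$, the metric $g$ is $1/T$ times the Hessian of $P$. Let $g^\Sigma$ be its restriction to a surface $T=T_C(\mu)$. For any pressure, the chain rule gives
\begin{equation}
-\frac{\partial^2P(T_C(\mu),\mu)}{\partial\mu_i\partial\mu_j}=-T g^\Sigma_{ij}-s\,\frac{\partial^2T_C}{\partial\mu_i\partial\mu_j}.
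\end{equation}
The left side is the construction of \cite{BCT}. For concave $T_C$ the two terms on the right have opposite signs, so thermodynamic stability does not make it definite. Indeed, the two-flavor components printed in Section IV\,A of that paper are $g_{11}=g_{22}=0.13$ and $g_{12}=0$ at the origin, in GeV$^2$. At $\mu_1=\mu_2=0.2$ GeV they give $g_{11}=g_{22}\approx0.033$ and $g_{12}\approx-0.046$. The determinant therefore vanishes in between. In contrast, $g^\Sigma$ is a smooth Riemannian metric wherever $g$ is. Our regularity results thus carry over to every smooth transition surface.

\section{Massless $N_f$-flavor QCD}

\subsection{Metric Tensor}

In Case (A) we introduce $x_i=6c_i\nu_i^2/b_i$, which equals $3\mu_i^2/(\pi T)^2$ for both (\ref{free}) and (\ref{twoloop}). Differentiation gives
\begin{equation}
\kappa_i=2b_iT^3(1+x_i),\qquad
\bar y_i=\nu_i\frac{3+x_i}{1+x_i},\qquad
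\kappa_i\bar y_i^2=T^3B_i\frac{x_i(3+x_i)^2}{3(1+x_i)},\qquad
\bar y_iM_{0,i}=\frac{2x_i(3+x_i)}{(1+x_i)^2}.
\end{equation}
Let $D=T^{-1}\partial_\theta$. Then $g(D,D)=12\psi=T^3[12a+\sum_iB_i(2x_i+x_i^2/3)]$ and $c_V=g(D,D)-\sum_i\kappa_i\bar y_i^2$. Thus
\begin{equation}\label{cv}
\frac{c_V}{T^3}=12a+\sum_iB_iJ(x_i),\qquad
J(x)=\frac{x(x-3)}{3(1+x)}=\frac{(x-1)^2}{3(1+x)}-\frac13 .
\end{equation}
The minimum is reached when every $x_i=1$. Consequently, \emph{the metric is Riemannian at all $T>0$ and all real chemical potentials if and only if}
\begin{equation}\label{regular}
36a>B .
\end{equation}

\subsection{Sectional Curvature}

Since $\psi$ is $(-\theta)^{-3}$ times a function of the $\nu_i$, we have
\[
C(D,\partial_i,\partial_i)=3\kappa_i,\qquad C(D,D,\partial_i)=4\kappa_i\bar y_i,\qquad C(D,D,D)=5g(D,D).
\]
Expanding $u=D-\sum_i\bar y_i\partial_i$, we find
\begin{equation}\label{ri}
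r_i=3-\bar y_iM_{0,i}=\frac{3+x_i^2}{(1+x_i)^2},\qquad
M_{2,i}=\bar y_i(1-r_i),\qquad
C(u,u,u)=c_V\Big(5+\sum_i\epsilon_i\Big),
\end{equation}
where
\begin{equation}\label{eps}
\epsilon_i=\frac{\kappa_i\bar y_i^2(r_i-1)}{c_V}
=\frac{2T^3B_i}{3c_V}\,\frac{x_i(3+x_i)^2(1-x_i)}{(1+x_i)^3}.
\end{equation}
We have $\frac34\le r_i\le3$, because $4r_i-3=(x_i-3)^2/(1+x_i)^2$ and $\bar y_iM_{0,i}\ge0$. The definitions (\ref{defs}) become
\begin{equation}\label{sig}
\sigma_i=4-\frac3{r_i},\qquad q_i=\epsilon_i-\frac{\epsilon_i}{r_i},\qquad \Omega=5+\sum_i\frac{\epsilon_i}{r_i}.
\end{equation}
We combine the last formula with Eq.~(\ref{cv}) and the identity $(x-3)(3+x^2)+(3+x)^2(1-x)=-8x^2$. The result is
\begin{equation}\label{om3}
\frac{c_V}{T^3}(\Omega-3)=24a-\frac{16}3\sum_iB_ih(x_i),\qquad h(x)=\frac{x^3}{(1+x)(3+x^2)} .
\end{equation}
The function $h$ increases from $0$ to its limit $1$, which it never attains.

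Put $U_i=12a+\sum_{j\ne i}B_jJ(x_j)$, so that $c_V/T^3=U_i+B_iJ(x_i)$. We add $(3-\sigma_i)c_V/T^3$ to Eq.~(\ref{om3}) and use
\[
3-\sigma_i=\frac{2x_i(3+x_i)}{3+x_i^2},\qquad
(3+x)\big(J(x)+1\big)-\frac{8x^2}{3(1+x)}=\frac{(x-3)^2}3 .
\]
This gives the exact decomposition
\begin{equation}\label{key}
\frac{c_V}{T^3}(\Omega-\sigma_i)=\Big[24a-\frac{16}3\sum_{j\ne i}B_jh(x_j)\Big]
+\frac{2x_i}{3+x_i^2}\Big[(3+x_i)(U_i-B_i)+\frac{B_i}3(x_i-3)^2\Big].
\end{equation}

Let $S=B-\min_iB_i$, and suppose first that $9a\ge2S$. The first bracket is positive, since $h<1$ and $\sum_{j\ne i}B_j\le S$. Also $U_i\ge\frac83S-\frac13S\ge B_i$, because $S\ge B_i$ when $n\ge2$. Hence $c_V>0$ and the second bracket is non-negative. It follows that $\Omega>\sigma_i$ for every flavor in every state.

Suppose instead that $9a<2S$. Choose $i$ with the smallest $B_i$, set $x_i=0$, and let all other $x_j$ grow. Then $c_V$ is eventually positive, while the right side of Eq.~(\ref{key}) tends to $24a-\frac{16}3S<0$. The plane $v\wedge\partial_i$ is then positively curved.

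We have proved that \emph{the geometry is Riemannian with negative sectional curvature in every state if and only if}
\begin{equation}\label{negative}
9a\ge2\big(B-\min_iB_i\big).
\end{equation}
For the free plasma (\ref{free}) this condition reads
\begin{equation}\label{flavors}
19N_f\le40+12\Big(N_c-\frac1{N_c}\Big),
\end{equation}
which for three colors means $N_f\le3$. A single free flavor is also covered by Eq.~(\ref{key}), since then $U_1=12a>B_1$.

\subsection{Scalar Curvature}

Inserting Eq.~(\ref{sig}) into Eq.~(\ref{scalar}), we obtain
\begin{equation}\label{closed}
-2c_VR=3n+\sum_ir_i+\sum_{i<j}r_ir_j+\sum_i\epsilon_i\Big(1+\sum_{j\ne i}r_j\Big).
\end{equation}
With Eqs.~(\ref{cv}), (\ref{ri}) and (\ref{eps}), this gives $R$ for any number of flavors at arbitrary chemical potentials.

The formula also holds for $n=1$, which provides a check. The $(T,\mu_B)$ plane of three free flavors has $a=19\pi^2/36$, $B=3\pi^2$ and $x=\mu_B^2/(3\pi^2T^2)$. Equation (\ref{closed}) then gives
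\[
-R=\frac{3\,(3x^3+11x^2+57x+57)}{\pi^2T^3\,(3x^2+10x+19)^2},
\]
in agreement with Eq.~(39) of \cite{GMP}.

We now bound $R$ for $n\ge2$ under the assumption $72a\ge7B$. It implies Eq.~(\ref{regular}) and $U_i\ge\frac76B-\frac13(B-B_i)\ge B_i$. With $d_i=3-r_i\ge0$, Eq.~(\ref{eps}) can be rewritten as
\[
\epsilon_i=d_i\,\frac{B_i(1-\frac23x_i)+B_iJ(x_i)}{U_i+B_iJ(x_i)}\le d_i ,
\]
and the inequality is strict if $x_i>0$. Replacing $\epsilon_i$ by $d_i$ in Eq.~(\ref{closed}) gives
\[
-2c_VR\le6n+\sum_{i<j}(9-d_id_j)\le\tfrac32\,n(3n+1).
\]

For the opposite bound we use the identity
\[
6(1+x)(3+x^2)\Big(J-\frac{16}3h+\frac72\Big)=x(2x+3)(x-5)^2+(7x^2-30x+63),
\]
whose right side is positive for $x\ge0$. Adding Eqs.~(\ref{cv}) and (\ref{om3}), we find
\begin{equation}\label{om2}
\frac{c_V}{T^3}(\Omega-2)\ge36a-\frac72B\ge0 .
\end{equation}
Thus Eq.~(\ref{pairs}) applies. Since $r_i\in[\frac34,3]$, we have $L_{ij}=2+(r_i-2)(r_j-2)\ge\frac34$ and $r_ir_j\ge\frac9{16}$. Therefore $-2c_VR\ge3n(3n-2)/32$.

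We conclude that \emph{if $72a\ge7B$, then in every state}
\begin{equation}\label{bounds}
\frac{3N_f(3N_f-2)}{64}\le-c_VR\le\frac{3N_f(3N_f+1)}4 ,
\end{equation}
\emph{with equality on the right exactly when all chemical potentials vanish.}

The free plasma has $a\ge7B/60$, so it satisfies the assumption for all $N_c$ and $N_f$. At $\mu_i=\pi T$ it has $r_i=\frac34$ and $\sum_i\epsilon_i$ bounded in $n$, whence $-c_VR=9n^2/64+O(n)$. The left bound is therefore sharp to leading order in $N_f$.

\section{Massive $N_f$-flavor QCD}

\subsection{Metric Tensor}

In Case (B) we consider one flavor at a time and suppress its index. Let $z=m/T$, $p=k/T$ and $E=\sqrt{p^2+z^2}$. We label quark modes by $y=E$ and antiquark modes by $y=-E$. Define
\[
\rho(y)=|y|\sqrt{y^2-z^2},\qquad \varphi(y)=\frac1{4\cosh^2(y/2)},\qquad w(y)=\tanh\frac{y-\nu}2,
\]
with $\rho=0$ for $|y|<z$. Let $\av{\cdot}$ be the normalized average with weight $\rho(y)\varphi(y-\nu)\,dy$ on the real line. Differentiating Eq.~(\ref{massive}) under the integral gives
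\[
\kappa=\frac{NT^3}{\pi^2}\int\rho(y)\varphi(y-\nu)\,dy>0,\qquad \bar y=\av y .
\]
With $\xi=y-\bar y$, the third derivatives are $M_l=\av{\xi^lw}$, where $M_1=r$. The flavor contributes $\kappa V$ to $c_V$, where $V=\av{\xi^2}>0$, and it contributes $\kappa M_3$ to $C(u,u,u)$.

The gluons contribute $c_g=12\psi_0$ and $5c_g$ to the same two quantities. Hence $c_V>0$. Moreover $r$ is the covariance of $y$ with the strictly increasing function $w$, so $r>0$. Thus \emph{the geometry is smooth and Riemannian, and Eq.~(\ref{normal}) holds, for all masses and in all states.} The number $\Omega$ is a weighted mean,
\begin{equation}\label{mean}
\Omega=\frac{5c_g+\sum_i\kappa_iV_i\,\omega_i}{c_g+\sum_i\kappa_iV_i},\qquad
\omega=\frac1V\Big(M_3-\frac{M_2^2}r\Big).
\end{equation}
It therefore suffices to estimate $\omega$ and $\sigma$ for each flavor separately.

Put $\eta=z^2/p^2$ and $\eta_l=\av{\xi^l\eta}$. The function $\rho$ is locally absolutely continuous, with $y\rho'=(2+\eta)\rho$, and $\varphi'(y-\nu)=-w\,\varphi(y-\nu)$. Integration by parts gives $\av{Fyw}=\av{yF'+(3+\eta)F}$ for every polynomial $F$. The choices $F=1,\xi,\xi^2$ yield
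\begin{equation}\label{parts}
r+\bar yM_0=3+\eta_0,\qquad M_2+\bar yr=\bar y+\eta_1,\qquad M_3+\bar yM_2=5V+\eta_2 .
\end{equation}

\subsection{Sectional Curvature}

We repeatedly use Chebyshev's association inequality: two non-decreasing functions of one random variable have non-negative covariance. In particular, multiplying a weight by a non-decreasing function cannot lower the mean of a non-decreasing function.

At $\nu=0$ we have $\bar y=M_0=M_2=0$. Then $\sigma=r=\lambda(z)$, where
\begin{equation}\label{lambda}
\lambda(z)=\av{E\tanh(E/2)}_{\nu=0}=3+z^2\,\frac{\int_0^\infty\varphi(E)\,dp}{\int_0^\infty p^2\varphi(E)\,dp}.
\end{equation}
The ratio $\varphi(E)/\varphi(p)$ is non-decreasing in $p$, because $\tanh(y/2)/y$ decreases for $y>0$. The mean of $p^2$ in the weight $\varphi(E)\,dp$ is thus at least its massless value $\pi^2/3$. It follows that
\begin{equation}\label{lambdabounds}
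z\tanh(z/2)\le\lambda(z)\le3+3z^2/\pi^2 .
\end{equation}
At fixed $p/z$, the derivative $\partial_z\ln\varphi(E)=-(E/z)\tanh(E/2)$ decreases strictly with $p/z$. Hence the mean of $p^2/z^2$ decreases strictly with $z$, and $\lambda$ increases strictly. There is therefore a unique $z_*$ with
\begin{equation}\label{zstar}
\lambda(z_*)=5,\qquad z_*\ge\pi\sqrt{2/3}>2.56 .
\end{equation}

We now show that, for $|\nu|\le1$,
\begin{equation}\label{claim}
\omega\ge5\quad\text{for all }z,\qquad\qquad \sigma\le\lambda(z)\quad\text{for }z\le z_* .
\end{equation}
By charge conjugation we may take $0\le\nu\le1$. Let $\gamma=\cosh\nu$, so that $1\le\gamma<1.544$ and $\gamma^2<3$. The distribution of $p$ has the weight $p^2\Phi\,dp$, where
\[
\Phi(E)=\varphi(E-\nu)+\varphi(E+\nu)=\frac{1+\gamma\cosh E}{(\gamma+\cosh E)^2}.
\]
At fixed $E$ the variable $y$ takes the two values $\pm E$. The conditional means of $y$ and $yw$ are $H\tanh\nu$ and $K$, where
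\begin{equation}\label{HK}
H=\frac{\gamma E\sinh E}{1+\gamma\cosh E},\qquad
K=-\frac{E\Phi'}\Phi=H-\frac{2(\gamma-\gamma^{-1})H}{\gamma+\cosh E}.
\end{equation}
The function $H$ is increasing and satisfies $E\tanh(E/2)\le H\le E$. Since $\gamma+\cosh E\ge\gamma+1+E^2/2\ge E\sqrt{2\gamma+2}$, we also have
\begin{equation}\label{HKbound}
0\le H-K\le\frac{2(\gamma-\gamma^{-1})}{\sqrt{2\gamma+2}}<\frac45 .
\end{equation}

Let $\av{\cdot}_\Phi$ be the average with weight $\Phi\,dp$, and put $\Pi=\av{p^2}_\Phi$. Then $\eta_0=z^2/\Pi$, and $\av{\eta F}=\eta_0\av F_\Phi$ for any function $F$ of $E$. The ratio of $\Phi$ to its value at $\nu=0$ is
\[
\frac{1+\gamma\cosh E}{\gamma+\cosh E}\cdot\frac{1+\cosh E}{\gamma+\cosh E},
\]
and both factors are non-decreasing in $E$. Consequently
\begin{equation}\label{compare}
\Pi\ge\Pi|_{\nu=0},\qquad 3+\eta_0\le\lambda(z),\qquad \av{E\tanh(E/2)}\ge\lambda(z)\ge3 .
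\end{equation}

We first bound $r$, the covariance of $y$ and $w$. The conditional mean of $w$ is
\[
\partial_\nu\ln\Phi=\sinh\nu\,\Big(\frac{\cosh E}{1+\gamma\cosh E}-\frac2{\gamma+\cosh E}\Big).
\]
It is non-decreasing in $E$, as is the conditional mean of $y$, so these two means have non-negative covariance. By the law of total covariance, $r$ is at least the average of the conditional covariance:
\begin{equation}\label{rbound}
r\ge\Big\langle\frac{E\sinh E\,(\gamma+\cosh E)}{(1+\gamma\cosh E)^2}\Big\rangle
\ge\frac{\av{E\tanh(E/2)}}{\gamma^2}\ge\frac3{\gamma^2}>1 .
\end{equation}
The second step uses $(1+\gamma\cosh E)^2\le\gamma^2(1+\cosh E)(\gamma+\cosh E)$.

Next we bound $\eta_1$. Since $\bar y=\av H\tanh\nu$, we can write
\[
\eta_1=-\delta\,\bar y,\qquad \delta=\eta_0\Big(1-\frac{\av H_\Phi}{\av H}\Big).
\]
Here $\delta\ge0$, because $H$ is increasing. Equations (\ref{parts}) and (\ref{HKbound}) give $\av H\le\av K+\frac45=\eta_0+\frac{19}5$. To estimate $\av H_\Phi$, consider
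\[
\tau(p^2)=\frac{\tanh(E/2)}E=\sum_{l\ge0}\frac4{p^2+z^2+(2l+1)^2\pi^2}.
\]
As functions of $p^2$, $\tau$ is convex, while $p^2\tau$ is concave and increasing. Integration by parts in $p$ gives $\av{p^2K/E^2}_\Phi=1$ for every $\nu$. At $\nu=0$ this reads $\av{p^2\tau}_\Phi=1$, and Jensen's inequality gives $\Pi\,\tau(\Pi)\ge1$. By Eq.~(\ref{compare}), the last inequality persists for $\nu>0$. Using $H\ge K$, $H\ge E^2\tau$ and Jensen's inequality once more, we get
\[
\av H_\Phi=\av{p^2H/E^2}_\Phi+z^2\av{H/E^2}_\Phi\ge1+z^2\tau(\Pi)\ge1+\eta_0 .
\]
Therefore
\begin{equation}\label{delta}
0\le\delta\le\frac{14\eta_0}{5\eta_0+19}.
\end{equation}
In particular $\delta\le1$ if $\eta_0\le2$. For every $\eta_0$ we also have
\begin{equation}\label{delta2}
\delta(\delta-1)\le\eta_0/3 .
\end{equation}
This is clear for $\delta\le1$. For $\delta>1$ it follows from Eq.~(\ref{delta}) and $(5\eta_0+19)^2-42(9\eta_0-19)=25\eta_0^2-188\eta_0+1159>0$.

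Finally we bound $\eta_2$. With $t=(H/E)\tanh\nu\le\tanh\nu$, the conditional mean of $\xi^2$ is $(E-t\bar y)^2+(1-t^2)\bar y^2\ge\bar y^2/\gamma^2$. Hence $\eta_2\ge\eta_0\bar y^2/3$.

These estimates can now be combined. Equation (\ref{parts}) gives $M_2=\bar y(1-\delta-r)$. With $r>1$ and Eq.~(\ref{delta2}), we obtain
\[
V(\omega-5)=\eta_2+\bar y^2\Big[1-\delta-\frac{(1-\delta)^2}r\Big]
\ge\bar y^2\Big[\frac{\eta_0}3-\delta(\delta-1)\Big]\ge0 .
\]
This is the first half of Eq.~(\ref{claim}). The same identities give
\[
\sigma=3+\eta_0-(1-\delta)\,\frac{\bar yM_0}r .
\]
Here $\bar y\ge0$, and $M_0$ has the sign of $\int_z^\infty\rho'(E)[\varphi(E-\nu)-\varphi(E+\nu)]\,dE\ge0$. For $z\le z_*$, Eq.~(\ref{compare}) gives $\eta_0\le2$, so that $\delta\le1$. Then $\sigma\le3+\eta_0\le\lambda(z)$, which is the second half.

By Eqs.~(\ref{mean}) and (\ref{claim}), $\Omega\ge5$, whereas $\sigma_i<5$ for each flavor with $z_i<z_*$. The criterion of Section II gives the following result.

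\emph{Let $|\mu_i|\le T$ for all flavors. The number of non-negative eigenvalues of the curvature operator is at most the number of flavors with $m_i\ge z_*T$. In particular, all sectional curvatures are negative if every $m_i<z_*T$, for any $N_c$ and $N_f$.}

No larger constant has this property. At $\mu=0$, a flavor with $z>z_*$ has $\sigma=\lambda(z)>5$. On the other hand, Eq.~(\ref{mean}) shows that $\Omega\to5$ as $N_c\to\infty$, or as massless flavors are added. A positively curved plane then appears.

Some restriction on the chemical potentials is also necessary. Keep a massive flavor at $\mu_1=0$, and let $\mu_2/T\to\infty$ for a massless one. The latter dominates the mean (\ref{mean}), and Eq.~(\ref{om3}) shows that $\Omega\to3<\lambda(z_1)$. A positively curved plane thus appears for any $m_1>0$.

\subsection{Scalar Curvature}

The sign of the scalar curvature survives small masses at all densities. To see this, apply Section IV to one free massless flavor without gluons, for which $a=7B/60$. Equations (\ref{cv}) and (\ref{om2}) give
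\[
V=\pi^2\,\frac{7/5+J(x)}{1+x},\qquad \Big(\frac75+J(x)\Big)(\omega-2)\ge\frac7{10}.
\]
As $x\to\infty$, we have $V\to\pi^2/3$ and $\omega\to3$. Hence $\inf_\nu V>0$ and $\inf_\nu\omega>2$. We also know that $r\ge\frac34$.

The quantities $r$, $\sigma$ and $\omega$ are rational functions of the moments $\av{(y-\nu)^l}$ and $\av{(y-\nu)^lw}$ with $l\le3$. Their only denominators are $r$ and $V$. At $z=0$ the unnormalized moments are $O(1+\nu^2)$, and the normalization is $\nu^2+\pi^2/3$. Since $0\le y^2-\rho(y)\le z^2$, a mass changes each of these integrals by $O(z^2)$, uniformly in $\nu$. It therefore changes $r$, $\sigma$ and $\omega$ by $O(z^2)$, also uniformly.

For small masses we thus still have $\Omega\ge2$, and $L_{ij}\ge\frac34-O(z_i^2+z_j^2)>0$. By Eq.~(\ref{pairs}), \emph{there is a constant $z_0>0$, independent of $N_c$ and $N_f\ge2$, such that $R<0$ at all chemical potentials whenever every $m_i\le z_0T$.}

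\section{Discussion and Conclusion}

We have reduced the curvature of an additive plasma to a comparison between one collective number $\Omega$ and one number $\sigma_i$ for each flavor. This gave exact conditions on the number of flavors, the coupling and the masses. We close with their consequences and their range of validity.

\subsection{Quark Number Susceptibilities}

At $\mu=0$ the assumption of additivity can be removed. Consider any smooth pressure that is even under $\mu\to-\mu$ and has a positive definite metric. Then $C(\partial_i,\partial_j,\partial_k)$ and $C(u,u,\partial_i)$ vanish at $\mu=0$. At a given temperature, a constant linear change of the $\nu_i$ diagonalizes both $T\chi$ and its temperature derivative. The calculation of Section II then applies with $v=u$, and no division by $r_i$ is needed.

Let $\lambda_i$ be the eigenvalues of $1+T\chi^{-1}d\chi/dT$. The eigenvalues of the curvature operator are
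\begin{equation}\label{zero}
\frac{\lambda_i(\lambda_i-\Omega)}{4c_V}\quad\text{and}\quad-\frac{\lambda_i\lambda_j}{4c_V}\ \ (i<j),\qquad
\Omega=\frac{d\ln(T^2c_V)}{d\ln T}.
\end{equation}
This relation includes flavor mixing and does not rely on perturbation theory. For one charge it reduces to the leading coefficient found in \cite{CIL}. For a scale-invariant pressure, $\lambda_i=3$, $\Omega=5$ and $c_V=3s$, and it returns the value found in \cite{GMP}.

Equation (\ref{zero}) also shows that a heavy flavor does not decouple. Add one free flavor of mass $m$ to the free massless plasma. As $m/T\to\infty$, we have $\Omega\to5$, while $\lambda\to\infty$ by Eq.~(\ref{lambdabounds}). Thus $c_VR\to+\infty$, and $R$ changes sign at a temperature proportional to $m$ in a system with no transition. A similar effect of unequal masses was observed for a hadron gas in \cite{GMP}.

\subsection{2- and 3-flavor Hot QCD}

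Inserting the two-loop coefficients (\ref{twoloop}) into the conditions of Section IV gives the following ranges of $a_s=\alpha_s/\pi$. Each entry refers to all temperatures and chemical potentials.
\begin{center}
\begin{tabular}{c|c|c|c}
$N_f$ & Riemannian iff & negative sectional curvature iff & Eq.~(\ref{bounds}) holds if\\ \hline
$2$ & $a_s<8/25$ & $a_s\le17/70$ & $a_s\le13/50$\\
$3$ & $a_s<1/3$ & $a_s\le3/22$ & $a_s\le17/66$\\
$n\ge4$ & $a_s<\dfrac{2(n+2)}{5(n+3)}$ & never & $a_s\le\dfrac{7n+64}{30(n+8)}$
\end{tabular}
\end{center}
The sectional condition is $72-19n\ge10(20-3n)a_s$. For $n\ge4$ it fails at both ends of the interval $0\le a_s\le\frac12$, and hence throughout. Every bound in the last column exceeds $7/30$.

For four free flavors, a positively curved plane occurs at $\mu_1=0$ and $\mu_2=\mu_3=\mu_4\ge11T$. Indeed, Eq.~(\ref{key}) is negative there once $h>29/30$, and this holds for $x\ge32$.

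The three-flavor setting of \cite{BCT}, in which $\mu_u=\mu_d$, corresponds to $n=2$ with $B_1=2B_2$. It has the same $a$, $B$ and $\min_iB_i$ as three independent flavors, and therefore the same thresholds. The vanishing of the curvature at $\mu=0$ in that paper follows from the evenness of its potential, which makes all third derivatives zero. With the temperature included as a coordinate, $\mu=0$ is instead where $|c_VR|$ is largest.

\subsection{Perspectives}

The finite-density results are exact for the pressures (\ref{quartic}) and (\ref{massive}). They are not non-perturbative statements about QCD near the crossover, and the coupling thresholds in the table belong to the two-loop truncation. The curvature depends continuously on the second and third derivatives of $\psi$. The strict signs therefore persist on compact sets of states under any correction that is small enough in those derivatives.

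Three questions remain open. The plasmon term of order $\alpha_s^{3/2}$ mixes the flavors, so a global result at that order needs an extension of Eq.~(\ref{normal}). We have not computed the constant $z_0$. Finally, we have not determined the largest range of $\mu_i/T$ in which the threshold $z_*$ remains valid.

\end{document}
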